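# Transversal semidirect sums of matroids by basis exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonin and Kung constructed semidirect sums of matroids by matroid union and studied how being transversal, or fundamental transversal, passes between the sum and its factors. Their proof uses the Mason–Ingleton inequalities, the characterization of equality in them, and a classification of the cyclic flats of principal sums. We give a short proof from Hall's theorem and basis exchange. One assertion in their statement is false. We give a seven-element counterexample, prove a corrected form of that assertion, and prove all the others at full strength.

## 1. Statement and background

All matroids are finite, and basic terminology follows [9]. We write $X+x$ for $X\cup\{x\}$. An *extension* of $K$ is any matroid having $K$ as a restriction. A set is *cyclic* if it is a union of circuits.

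Let $M$ and $N$ be matroids on disjoint sets $S$ and $T$. Let $M^+$ be an extension of $M$ to $S\cup T$ with $r(M^+)=r(M)$. Let $N_0$ be $N$ with the elements of $S$ added as loops, and form the matroid union
$$K=M^+\vee N_0 .$$
Its independent sets are the sets $I_1\cup I_2$ with $I_1$ independent in $M^+$ and $I_2$ independent in $N$.

For $A\subseteq S$, the *principal extension* $M+_A b$ is the extension in which, for each independent set $I$ of $M$, the set $I+b$ is independent exactly when $I$ does not span $A$. Given $B\subseteq T$, form $M^+$ by adding the elements of $B$ one at a time in this way, and those of $T-B$ as loops. The resulting $K$ is the *principal sum* $(M,N;A,B)$.

The following are Theorems 2.6 and 5.1 of Bonin and Kung [2], with one correction. Statements and numbering refer to the 2012 arXiv version; I have not compared the journal version.

**Theorem A.** *$K$ is a semidirect sum of $M$ and $N$, that is, $K|S=M$ and $K/S=N$.*

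**Theorem B.**

1. *If $M$ and $N$ are transversal and $A$ is a cyclic flat of $M$, then $(M,N;A,B)$ is transversal.*
2. *If $M$ and $N$ are fundamental transversal, $A$ is a cyclic flat of $M$, and $B$ is a cyclic flat of $N^*$, then $(M,N;A,B)$ is fundamental transversal.*
3. *If $K$ is transversal, then so are $M$ and $N$.*
4. *If $K$ is fundamental transversal, then so is $N$. So is $M$, provided that $K$ is a principal sum or $N$ has no loops.*

**The correction.** In [2], part 4 is stated without the proviso. In that form its assertion about $M$ is false, as Section 5 shows.

**Previous proofs.** For the free product $(M,N;S,T)$, part 1 is due to Crapo and Schmitt [5], and the other parts to Bonin, Kung and de Mier [3]. The only earlier general proof I know is that of [2]. For parts 2–4 it uses the inequalities
$$r\Big(\bigcap\mathcal A\Big)\le\sum_{\emptyset\ne\mathcal A'\subseteq\mathcal A}(-1)^{|\mathcal A'|+1}\,r\Big(\bigcup\mathcal A'\Big)$$
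for nonempty families $\mathcal A$ of cyclic flats. By a theorem of Mason and Ingleton, these characterize transversal matroids (see [3, Theorem 3.2]). By the main theorem of [3], the corresponding equalities characterize fundamental transversal matroids.

On top of these two theorems, part 2 in [2] needs the rank function, closure operator, flats and cyclic flats of a principal sum. Parts 3 and 4 need a reduction to the case where $M$ is free, six properties of lifted cyclic sets, and inclusion–exclusion.

Later work addresses different questions. Narayanan [8] studies decompositions of principal sums. Bastida [1] and Toft [10] determine when a single-element contraction of a transversal matroid is transversal.

**What is new.** The main new step is the exchange argument in Section 3, which proves both assertions about $N$ at once. Part 2 is proved by one swap in a matching. None of the machinery listed above is used, and no result of [2] is assumed. Beyond elementary matroid theory, including the facts that matroid unions and transversal matroids are matroids [6, 9], we use only Hall's theorem.

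Some ingredients are known, and we reprove them. The lemma in Section 2 is a coordinate-free form of Brylawski's simplex description of transversal matroids [4]; see also [3, Section 2]. Observations (a) and (b) in Section 3 are versions of parts of [2, Lemmas 2.1 and 2.7]. The proof of part 1 is the standard one indicated in [2].

## 2. Frames

Let $\Gamma$ assign to each element of a set $E$ a subset of an index set $F$, and write $\Gamma(X)=\bigcup_{x\in X}\Gamma(x)$. A *matching* of $X\subseteq E$ is an injection $\varphi:X\to F$ with $\varphi(x)\in\Gamma(x)$ for all $x$. Hall's theorem [7] says that $X$ has a matching if and only if $|\Gamma(Y)|\ge|Y|$ for all $Y\subseteq X$.

The matchable sets are the independent sets of a *transversal matroid*, and $\Gamma$ is a *presentation* of it. The presentation, and the matroid, are *fundamental* if each index $i$ has an element $x$ with $\Gamma(x)=\{i\}$. In that case we identify each index with one such element, so that $F\subseteq E$ and $\Gamma(f)=\{f\}$ for $f\in F$. Otherwise we take the indices to be new objects.

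Say that an independent set $F$ of a matroid $L$ *fits* a set $X$ if some subset of $F$ has the same closure as $X$. Equivalently, $|F\cap\operatorname{cl}_L(X)|$ attains its largest possible value, $r_L(X)$. This second description gives the following rule.

**Exchange rule.** *Let $F$ fit $X$, let $f\in F$, and let $s\notin\operatorname{cl}_L(F-f)$. If $X$ spans $s$ or does not span $f$, then $F-f+s$ fits $X$.*

Indeed, $F-f+s$ is independent and has at least as many elements in $\operatorname{cl}_L(X)$ as $F$ has.

A *frame* for a matroid $G$ in an extension $L$ is a basis of $L$ that fits every circuit of $G$.

**Lemma.** *A matroid $G$ is transversal if and only if it has a frame in some extension. It is fundamental transversal if and only if it has a frame in $G$ itself.*

*Proof.* Let $E$ be the ground set of $G$, and let $\Gamma$ present $G$ with index set $F$. Putting $\Gamma(f)=\{f\}$ for $f\in F$ gives a transversal extension $L$ on $E\cup F$ with basis $F$. If the presentation is fundamental, then $L=G$.

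Let $C$ be a circuit of $G$. The independent set $\Gamma(C)$ spans $C$ in $L$, because $C\cup\Gamma(C)$ can be matched only into $\Gamma(C)$. Hall's theorem gives $|\Gamma(C)|\le |C|-1=r(C)$. Hence $C$ and $\Gamma(C)$ have the same closure, and $F$ is a frame. Taking unions, we also obtain
$$\operatorname{cl}_L(Z)=\operatorname{cl}_L(\Gamma(Z))\quad\text{for every cyclic set }Z\text{ of }G.\tag{1}$$

Conversely, let $F$ be a frame for $G$ in $L$. For $x\in E$, let $\Gamma(x)$ be the unique minimal subset of $F$ that spans $x$. Then $\Gamma(Y)$ spans $Y$, so $|\Gamma(Y)|\ge r(Y)$ for all $Y\subseteq E$. By Hall's theorem, every independent set is matchable. For a circuit $C$, the set $F\cap\operatorname{cl}_L(C)$ spans $C$ and therefore contains $\Gamma(C)$. It has only $|C|-1$ elements, so $C$ is not matchable. Thus $\Gamma$ presents $G$. If $L=G$, the presentation is fundamental, since $\Gamma(f)=\{f\}$ for $f\in F$. ∎

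## 3. From the sum to its factors

Fix a basis $J$ of $M$. It is also a basis of $M^+$.

**Proof of Theorem A.** In a decomposition $I_1\cup I_2$ of an independent set of $K$, all elements of $S$ lie in $I_1$. Hence $K|S=M$. Also, if $J\cup Y=I_1\cup I_2$ with $Y\subseteq T$, then $J\subseteq I_1$, which forces $I_1=J$ and $I_2=Y$. Therefore
$$J\cup Y\text{ is independent in }K\iff Y\text{ is independent in }N.\tag{2}$$
This says that $K/S=N$. ∎

**Proof of part 3, and of part 4 for $N$.** A presentation of $K$ restricts to one of $M=K|S$, so we need only consider $N$.

By (2), for each circuit $C$ of $N$ we can choose a circuit $\widehat C$ of $K$ with $C\subseteq\widehat C\subseteq C\cup J$. For $s\in J$, put $H_s=\operatorname{cl}_{M^+}(J-s)$. We make two observations.

**(a)** *$H_s$ does not span $s$ in $K$.* Let $I_1\cup I_2$ be a basis of $K|H_s$, decomposed as above. Since $I_1\subseteq H_s$ and $s\notin H_s$, the set $I_1+s$ is independent in $M^+$. So $(I_1\cup I_2)+s$ is independent in $K$.

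**(b)** *If $s\notin\widehat C$, then $\widehat C\subseteq H_s$.* Otherwise some $t\in C$ lies outside $H_s$. Then $\widehat C$ is contained in $(J-s+t)\cup(C-t)$, which is independent in $K$, a contradiction.

By the Lemma, $K$ has a frame in an extension $L$, where we take $L=K$ if $K$ is fundamental. In particular, some basis of $L$ fits all the circuits $\widehat C$. Among the bases that fit all the $\widehat C$, choose $F$ with $|F\cap J|$ as large as possible.

We claim that $J\subseteq F$. Suppose that $s\in J-F$. By (a), the unique circuit in $F+s$ contains an element $f\in F$ outside $\operatorname{cl}_L(H_s)$. Then $F-f+s$ is a basis, and $f\notin J$ because $J-s\subseteq H_s$. By (b), every $\widehat C$ that spans $f$ contains $s$. So $F-f+s$ fits all the $\widehat C$ by the exchange rule. This contradicts the choice of $F$ and proves the claim.

Now contract $J$. By (2), $L/J$ is an extension of $N$, and $F-J$ is a basis of it. For each circuit $C$ of $N$, some $F'\subseteq F$ has the same closure in $L$ as $\widehat C$. Then $F'-J$ has the same closure in $L/J$ as $\widehat C-J=C$. So $F-J$ is a frame for $N$, and $N$ is transversal.

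If $L=K$, then $F-J\subseteq T$, because $F$ is independent and $J$ spans $S$. So $F-J$ is a frame in $N$ itself, and $N$ is fundamental transversal. ∎

## 4. From the factors to a principal sum

Let $\Gamma_M$ and $\Gamma_N$ present $M$ and $N$, with disjoint index sets $F_M$ and $F_N$.

**Proof of part 1.** Let $L$ be the extension of $M$ built from $\Gamma_M$ in the Lemma. Assign to a new element $b$ the set $\Gamma_M(A)$, and let $I$ be independent in $M$. Then $I+b$ is matchable exactly when some matching of $I$ misses an index in $\Gamma_M(A)$. This happens exactly when $I$ does not span $\Gamma_M(A)$ in $L$, which by (1) means that $I$ does not span $A$. We have therefore presented $M+_A b$.

The set $A$ remains cyclic, so we may repeat this step for every $b\in B$. Assigning the empty set to the elements of $T-B$ then gives a presentation of $M^+$. A matching into $F_M\cup F_N$ splits into a matching into $F_M$ and one into $F_N$. Hence the principal sum is presented by
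$$\Gamma(x)=\begin{cases}\Gamma_M(x),&x\in S,\\ \Gamma_N(x),&x\in T-B,\\ \Gamma_N(x)\cup\Gamma_M(A),&x\in B.\end{cases}$$
∎

**Proof of part 2.** Take $\Gamma_M$ and $\Gamma_N$ fundamental, so that $F_M\subseteq S$ and $F_N\subseteq T$. Then $\Gamma(f)=\{f\}$ for every index $f$ outside $F_N\cap B$. It suffices to show that replacing $\Gamma(f)$ by $\{f\}$ for all $f\in F_N\cap B$ keeps every matchable set matchable.

Since $B$ is a cyclic flat of $N^*$, its complement $T-B$ is a cyclic flat of $N$. By (1), with $L=N$, we get $\Gamma_N(T-B)\subseteq T-B$. So only elements of $B$ can be matched to an index in $F_N\cap B$.

Given a matchable set $X$, choose a matching $\varphi$ with as many fixed points as possible. Suppose that $f\in X\cap F_N\cap B$ and $\varphi(f)=j\ne f$. Then $j\in\Gamma_M(A)$. Rematch $f$ to $f$. If another element was matched to $f$, it lies in $B$, so we can rematch it to $j$. This creates a fixed point and destroys none, a contradiction. Thus $\varphi$ fixes every element of $X\cap F_N\cap B$, as required. ∎

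## 5. The assertion about $M$ in part 4

**Proof of part 4 for $M$.** A frame for $K$ in $K$ fits every circuit of $M$. Among the independent sets of $K$ that fit every circuit of $M$, choose $F$ with $|F\cap T|$ as small as possible. If $F\subseteq S$, then any basis of $M$ containing $F$ is a frame in $M$, and we are done.

Suppose that $t\in F\cap T$. Some circuit of $M$ spans $t$ in $K$, since otherwise we could delete $t$ from $F$. So $t$ is a loop of $K/S=N$. This is impossible if $N$ has no loops.

Now let $K=(M,N;A,B)$. As $t$ is a loop of $N$ but not of $K$, we have $t\in B$. By the definition of principal extension, a subset of $S$ then spans $t$ in $K$ exactly when it spans $A$. In particular $A$ spans $t$. Since $F-t$ does not span $t$, some $a\in A$ lies outside $\operatorname{cl}_K(F-t)$. Every circuit of $M$ that spans $t$ also spans $a$. By the exchange rule, $F-t+a$ fits every circuit of $M$, contradicting the choice of $F$. ∎

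**The proviso cannot be dropped.** Let $G$ be the fundamental transversal matroid on $\{x,a_1,a_2,a_3,b_1,b_2,b_3\}$ with index set $\{x,a_1,a_2,a_3\}$ and $\Gamma(b_i)=\{a_i,x\}$. It consists of three three-point lines through $x$, in rank $4$.

Let $M=G\backslash x$, let $M^+=G$, and let $N$ be a loop on $T=\{x\}$. The set $\{a_1,a_2,a_3,b_1\}$ is matchable, so $r(M)=4=r(M^+)$. Since $N$ has rank $0$, we have $K=M^+\vee N_0=G$, which is fundamental transversal.

The three sets $\{a_i,b_i,a_j,b_j\}$ with $i<j$ are both circuits and flats of $M$. A frame in $M$ would have four elements, with three in each of these sets. But each element of $M$ lies in exactly two of the sets, so counting incidences would give $4\cdot2=3\cdot3$. By the Lemma, $M$ is not fundamental transversal.

The proof in [2] deduces the assertion about $M$ from the one about $N$ by duality. That step requires $K^*$ to be a union of the same form, which holds for principal sums but not in general. The matroid $G$ is the dual of an example used for another purpose in [2, Section 5].
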